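\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Average Ollivier curvature, distance functions and root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M\"unch's theorem which bounds the average distance of a graph by means of its betweenness weighted Ollivier curvature and lists all extremal graphs. We show that, in an extremal graph, the differences of the distance functions of adjacent vertices form a root system. The list of graphs is then read off from the root systems of type $A$, $D$ and $E$.
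\end{abstract}

\section{Introduction}

Positive curvature forces a graph to be small. In Ollivier's Bonnet--Myers theorem \cite{Ollivier}, the curvature has to be positive on every edge. M\"unch \cite{Average} found that a positive average suffices to bound the average distance, if each edge is weighted by the share of geodesics using it. He also determined when this bound is sharp.

The bound takes a few lines to prove. The known proof of the equality case, however, runs through several papers and through the theory of distance-regular graphs. The purpose of this note is to replace it by a direct argument. We prove the following theorem. The estimate and the equivalence of $(i)$ and $(ii)$ make up \cite[Theorem~1.1]{Average}, and $(iii)$ is the intermediate step of our proof.

\begin{theorem}\label{thm:Main}
Every finite connected graph $G$ with at least one edge satisfies
\[
\E_g \Ric \cdot \E d \leq \E \Deg .
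\]
Here, $\E_g\Ric$ is the mean of the Ollivier curvature with respect to the edge betweenness centrality $g$, and $\E d$ and $\E\Deg$ are the mean distance and the mean degree. Furthermore, the following are equivalent:
\begin{enumerate}[(i)]
\item $\E_g \Ric \cdot \E d = \E \Deg$.
\item $G$ is a Cartesian product in which each factor is a cocktail party graph, a Johnson graph, a halved cube, the Schl\"afli graph or the Gosset graph.
\item $G$ is a minuscule graph of a simply laced root system.
\end{enumerate}
\end{theorem}

Section~\ref{sec:Setup} fixes the terminology, and Section~\ref{sec:Bound} contains the estimate. We show $(i)\Rightarrow(iii)$ in Section~\ref{sec:Rigidity}, $(iii)\Rightarrow(i)$ in Section~\ref{sec:Sharpness}, and $(ii)\Leftrightarrow(iii)$ in Section~\ref{sec:Classification}. The only result used without proof is the textbook list of simply laced root systems, stated as Theorem~\ref{thm:ADE}.

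\subsection{Related work}

In \cite{Average}, perfect matchings between neighborhoods are used to show that extremal graphs are reflective, and the classification of reflective graphs is then quoted from \cite{Reflective}. There, a recognition theorem for Cartesian products reduces the problem to locally connected graphs. These are shown to be distance transitive and Lichnerowicz sharp, so that \cite[Theorem~6.5]{CKKLMP} applies. That theorem relies on the classification of distance-regular graphs with second largest eigenvalue $b_1-1$ \cite[Theorem~4.4.11]{BCN}, which in turn rests on root systems. Chen, Liu and Zhang \cite{CLZ} recently reproved the classification of Lichnerowicz sharp distance-regular graphs, again using \cite[Theorem~4.4.11]{BCN}.

Two observations make this chain unnecessary. First, an average of minimizers in the definition of the curvature is again a minimizer, and perturbing such an average at one vertex does the job of the matchings. Second, the Fr\'echet--Kuratowski embedding $v\mapsto d(v,\cdot)$ turns the reflections of the graph into Euclidean reflections of $\ell^2(V)$, and the edges into roots. So the root system is visible at once, and its orthogonal decomposition is the Cartesian product decomposition of the graph.

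Several ingredients are borrowed. Section~\ref{sec:Bound} is M\"unch's argument. Also due to him are the construction of reflections by moving an edge parallel to itself, the trick of moving it back \cite[Section~4]{Average}, and the use of a reflection to compute the curvature \cite[Theorem~2.13]{Reflective}. Classifying graphs through root systems goes back to Cameron, Goethals, Seidel and Shult \cite{CGSS}. Terwilliger and Deza \cite{TD} used root lattices to classify the complete connected hypermetric spaces, and these are exactly the graphs in $(ii)$, as remarked in \cite{CLZ}. The content of Section~\ref{sec:Classification} is classical, see \cite{Bourbaki,BCN}, and is included for completeness.

\section{Setup and notation}\label{sec:Setup}

Throughout, $G=(V,E)$ is a finite, simple, connected graph with $E\neq\emptyset$. Adjacency is denoted by $\sim$, the graph distance by $d$, and the number of neighbors of $x$ by $\Deg(x)$. For $f\in\R^V$, we put $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$.

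\begin{definition}[Ollivier curvature, in the form of \cite{MW}]
Let $x\sim y$. We call $f\in\R^V$ \emph{admissible} for $(x,y)$ if $f(y)-f(x)=1$ and $|f(v)-f(w)|\le 1$ for all $v\sim w$. We set
\[
\Ric(x,y):=\inf\{\Delta f(x)-\Delta f(y): f \text{ admissible for } (x,y)\},
\]
and we call an admissible function \emph{optimal} if it attains the infimum.
\end{definition}

The optimal functions for $(x,y)$ form a convex set. Replacing $f$ by $-f$ shows that $\Ric(x,y)=\Ric(y,x)$, and that $f$ is optimal for $(x,y)$ if and only if $-f$ is optimal for $(y,x)$.

\begin{definition}[Betweenness centrality and averages]
Pick $z,v\in V$ independently and uniformly, and then pick a geodesic from $z$ to $v$ uniformly. Let $g(e)$ be the probability that this geodesic contains the edge $e$. We set
\[
\E_g\Ric:=\frac{\sum_{e}g(e)\Ric(e)}{\sum_e g(e)},\qquad
\E d:=\frac1{|V|^2}\sum_{z,v}d(z,v),\qquad
\E\Deg:=\frac1{|V|}\sum_z\Deg(z).
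\]
\end{definition}

For $z\in V$ and $x\sim y$, we abbreviate
\[
d_z:=d(z,\cdot)\qquad\text{and}\qquad h_{xy}:=d_y-d_x .
\]
The function $h_{xy}$ takes values in $\{0,\pm1\}$, with $h_{xy}(x)=1$ and $h_{xy}(y)=-1$. Since $d_z(y)-d_z(x)=h_{xy}(z)$, the function $d_z$ is admissible for $(x,y)$ exactly if $h_{xy}(z)=1$.

\subsection{Root systems and minuscule graphs}

A (simply laced) \emph{root system} is a finite spanning subset $\Phi$ of a Euclidean space $U$ such that all $\alpha,\beta\in\Phi$ satisfy
\[
\alpha\cdot\alpha=2,\qquad \alpha\cdot\beta\in\Z,\qquad s_\alpha\beta\in\Phi,
\]
where $s_\alpha u:=u-(u\cdot\alpha)\alpha$ is the reflection in $\alpha^\perp$. We write $\R^n_0$ for the vectors in $\R^n$ with coordinate sum zero, and $\eps$ always denotes a vector with entries $\pm1$.

\begin{theorem}[{\cite[Ch.~VI, \S4]{Bourbaki}, with coordinates as in \cite[Ch.~4]{CS}}]\label{thm:ADE}
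Up to isometry, the root systems are the unions of mutually orthogonal copies of
\begin{align*}
A_{n-1}&=\{e_i-e_j: i\ne j\} &&\text{in } \R^n_0,\ n\ge2,\\
D_n&=\{\pm e_i\pm e_j: i\neq j\} &&\text{in } \R^n,\ n\ge2,\\
E_8&=D_8\cup\{\eps/2:\eps_1\cdots\eps_8=1\} &&\text{in } \R^8,\\
E_7&=A_7\cup\{\eps/2:\eps\in\R^8_0\} &&\text{in } \R^8_0,\\
E_6&=E_7\cap(\R^6_0\oplus\R^2_0) &&\text{in } \R^6_0\oplus\R^2_0.
\end{align*}
\end{theorem}

\begin{definition}[Minuscule graphs]
Given a root system $\Phi\subset U$, let $\Gamma(\Phi)$ be the graph on
\[
\{v\in U: v\cdot\alpha\in\{0,\pm1\}\text{ for all }\alpha\in\Phi\}
\]
in which $v\sim w$ means $w-v\in\Phi$. A graph is \emph{minuscule} if it is isomorphic to a connected component of some $\Gamma(\Phi)$.
\end{definition}

Each $s_\alpha$ is an automorphism of $\Gamma(\Phi)$. Together with $(v+\alpha)\cdot\alpha=v\cdot\alpha+2$, this shows for every vertex $v$ and every root $\alpha$ that
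\begin{equation}\label{eq:Neighbor}
v+\alpha \text{ is a vertex}\quad\Longleftrightarrow\quad v\cdot\alpha=-1\quad\Longleftrightarrow\quad v+\alpha=s_\alpha v .
\end{equation}
As $\Phi=-\Phi$, the neighbors of $v$ are precisely the points $s_\alpha v\neq v$. Hence the components of $\Gamma(\Phi)$ are orbits of the group generated by the $s_\alpha$.

\section{Distance bound}\label{sec:Bound}

We begin with the estimate and with what equality means for a single edge.

\begin{theorem}\label{thm:Bound}
We have $\E_g\Ric\cdot\E d\le\E\Deg$, with equality if and only if
\begin{equation}\label{eq:Opt}
d_z \text{ is optimal for }(x,y)\text{ whenever } x\sim y \text{ and } h_{xy}(z)=1.\tag{$*$}
\end{equation}
\end{theorem}

\begin{proof}
If $z=x_0\sim\ldots\sim x_n=v$ is a geodesic, then $d_z$ is admissible for each $(x_{k-1},x_k)$. Therefore,
\[
\sum_{k=1}^n\Ric(x_{k-1},x_k)\le\sum_{k=1}^n\big(\Delta d_z(x_{k-1})-\Delta d_z(x_k)\big)=\Deg(z)-\Delta d_z(v).
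\]
We take the expectation over the random geodesic defining $g$. Its expected length is $\sum_eg(e)=\E d$, so the left side becomes $\sum_e g(e)\Ric(e)=\E_g\Ric\cdot\E d$. The right side becomes $\E\Deg$ since $\sum_v\Delta d_z(v)=0$. Equality holds if and only if, for all $z$, the function $d_z$ is optimal for every step of every geodesic starting at $z$. These steps are exactly the pairs $x\sim y$ with $h_{xy}(z)=1$.
\end{proof}

\section{Rigidity}\label{sec:Rigidity}

In this section, $G$ is assumed to satisfy \eqref{eq:Opt}. By Theorem~\ref{thm:Bound}, the implication $(i)\Rightarrow(iii)$ amounts to the following statement.

\begin{lemma}[Main lemma]\label{lem:Main}
A graph satisfying \eqref{eq:Opt} is minuscule.
\end{lemma}

We proceed in three stages:
\begin{itemize}
\item Translate an edge $(x,y)$ to any vertex closer to $x$ than to $y$,
\item Assemble the translates to a reflection,
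\item Check that the functions $h_{xy}$ form a root system.
\end{itemize}
Curvature enters only in the first stage.

\begin{lemma}\label{lem:Translate}
If $x\sim y$ and $h_{xy}(v)=1$, then $v$ has a neighbor $w$ with $h_{vw}=h_{xy}$.
\end{lemma}

\begin{proof}
Let $h:=h_{xy}$ and $S:=\{z:h(z)\neq0\}$. We say that one function \emph{extends} another if they agree wherever the latter is non-zero. We first find $w\sim v$ such that $h_{vw}$ extends $h$.

Suppose $v\sim x$. By \eqref{eq:Opt} for $(x,y)$ and for $(y,x)$, the functions $h(z)d_z$ with $z\in S$ are all optimal for $(x,y)$. Hence so is their average
\[
f:=\frac1{|S|}\sum_{z\in S}h(z)d_z .
\]
As $d(v,x)=1$ and $d(v,y)=2$, decreasing $f(v)$ decreases $\Delta f(x)$ and does not affect $f(x)$, $f(y)$ or $\Delta f(y)$. By optimality, any such decrease must violate the Lipschitz condition. So there is $w\sim v$ with
\[
1=f(w)-f(v)=\frac1{|S|}\sum_{z\in S}h(z)h_{vw}(z).
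\]
No summand exceeds $1$. Thus all of them equal $1$, which means that $h_{vw}$ extends $h$.

For general $v$, we use induction on $d(x,v)$, for all edges simultaneously. If $v=x$, take $w=y$. Otherwise, there is a geodesic $y\sim x\sim x'\sim\ldots\sim v$. Then $h(x')=1$, so by the above, some $h_{x'y'}$ extends $h$. In particular $h_{x'y'}(v)=1$, and by induction, some $h_{vw}$ extends $h_{x'y'}$ and hence $h$.

Finally, we have $h_{vw}(x)=h(x)=1$. Applying what we just proved to the edge $(v,w)$ and the vertex $x$, we get $u\sim x$ such that $h_{xu}$ extends $h_{vw}$. Then $d(u,y)-1=h_{xu}(y)=h(y)=-1$, so $u=y$. Thus $h$ and $h_{vw}$ extend each other, and they are equal.
\end{proof}

Next, we obtain the reflections. Let $\langle f,f'\rangle:=\sum_{v}f(v)f'(v)$ be the standard inner product on $\R^V$.

\begin{lemma}\label{lem:Reflection}
Let $x\sim y$ and $h:=h_{xy}$. There is an automorphism $\phi$ of $G$ such that for all $v\in V$,
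\begin{equation}\label{eq:Phi}
d_{\phi(v)}=d_v+h(v)h .
\end{equation}
Moreover, for all $v\in V$,
\begin{equation}\label{eq:Weight}
\frac{2\langle d_v,h\rangle}{\langle h,h\rangle}=-h(v).
\end{equation}
\end{lemma}

\begin{proof}
A vertex $\phi(v)$ satisfying \eqref{eq:Phi} is provided by Lemma~\ref{lem:Translate}, applied to $(x,y)$ if $h(v)=1$ and to $(y,x)$ if $h(v)=-1$. If $h(v)=0$, we take $\phi(v)=v$. Now for all $v,w$,
\[
d(\phi(v),w)=d(v,w)+h(v)h(w)=d(v,\phi(w)).
\]
Choosing $w=\phi(v)$ gives $\phi^2=\operatorname{id}$. Replacing $w$ by $\phi(w)$ then shows that $\phi$ preserves distances. By \eqref{eq:Phi}, it swaps $x$ and $y$, so $h\circ\phi=-h$. As $\phi$ is a permutation and $d_v\circ\phi=d_{\phi(v)}$, we get
\[
\langle d_v,h\rangle=\langle d_v\circ\phi,h\circ\phi\rangle=-\langle d_v+h(v)h,h\rangle,
\]
which is \eqref{eq:Weight}.
\end{proof}

Equation \eqref{eq:Weight} says that \eqref{eq:Phi} is the Euclidean reflection in $h^\perp$. It remains to normalize the lengths.

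\begin{proof}[Proof of the main lemma]
Let $\Phi:=\{h_{xy}:x\sim y\}$, and let $U\subseteq\R^V$ be its span. For $h=h_{xy}$ and $h'=h_{vw}$, equation \eqref{eq:Weight} gives
\begin{equation}\label{eq:Cartan}
\frac{2\langle h',h\rangle}{\langle h,h\rangle}=h(v)-h(w)=d(y,v)+d(x,w)-d(x,v)-d(y,w).
\end{equation}
The right side is symmetric in the two edges, so elements of $\Phi$ of different length are orthogonal. Thus $U$ is the orthogonal sum of the spaces $U_r:=\operatorname{span}\{h\in\Phi:\langle h,h\rangle=r\}$. Multiplying $\langle\cdot,\cdot\rangle$ by $2/r$ on $U_r$, we obtain an inner product on $U$ with
\[
u\cdot h=\frac{2\langle u,h\rangle}{\langle h,h\rangle}\qquad\text{for all }u\in U,\ h\in\Phi .
\]
In particular, $h\cdot h=2$, and $h'\cdot h\in\Z$ by \eqref{eq:Cartan}.

Let $\pi(v)$ be the orthogonal projection of $d_v$ onto $U$. Summing along a path shows $d_w-d_v\in U$, so
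\[
\pi(w)-\pi(v)=d_w-d_v\qquad\text{for all } v,w\in V.
\]
For $h\in\Phi$ and the corresponding automorphism $\phi$, Lemma~\ref{lem:Reflection} now reads
\begin{equation}\label{eq:Pi}
\pi(v)\cdot h=-h(v)\in\{0,\pm1\}\qquad\text{and}\qquad s_h\pi(v)=\pi(\phi(v)).
\end{equation}
Consequently, $s_hh_{vw}=h_{\phi(v)\phi(w)}\in\Phi$ for all $v\sim w$. So $\Phi$ is a root system, and $\pi$ maps $V$ into $\Gamma(\Phi)$. Since $\|d_w-d_v\|_\infty=d(v,w)$, the map $\pi$ is injective, and $\pi(w)-\pi(v)\in\Phi$ holds if and only if $v\sim w$. Hence $G$ is isomorphic to the subgraph induced on $\pi(V)$. This subgraph is connected, and it is invariant under all $s_h$ by \eqref{eq:Pi}. Therefore, it is a component of $\Gamma(\Phi)$.
\end{proof}

\section{Sharpness}\label{sec:Sharpness}

We turn to the implication $(iii)\Rightarrow(i)$. Let $G$ be a component of $\Gamma(\Phi)$. Being an orbit, its vertex set lies on a sphere $v\cdot v=R$. We first compute the graph distance.

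\begin{lemma}\label{lem:Distance}
All vertices $v,w$ of $G$ satisfy $d(v,w)=\frac12|v-w|^2=R-v\cdot w$.
\end{lemma}

\begin{proof}
Let $u,\ u+\alpha,\ u+\alpha+\beta$ be consecutive vertices of a geodesic from $v$ to $w$. By \eqref{eq:Neighbor}, we have $(u+\alpha)\cdot\beta=-1$, and so $\alpha\cdot\beta=-1-u\cdot\beta\in\{0,-1,-2\}$. The value $-2$ would give $\alpha+\beta=0$, and the value $-1$ would give $\alpha+\beta=s_\beta\alpha\in\Phi$. In both cases, the geodesic could be shortened. Hence $\alpha\cdot\beta=0$ and $u\cdot\beta=-1$. By \eqref{eq:Neighbor}, the point $u+\beta$ is a vertex, so exchanging the two steps yields another geodesic. By such exchanges, any two steps can be made consecutive. Thus $w-v$ is a sum of $d(v,w)$ pairwise orthogonal roots.
\end{proof}

\begin{lemma}\label{lem:Sharp}
Every minuscule graph satisfies \eqref{eq:Opt}.
\end{lemma}

\begin{proof}
Let $x\sim y=x+\alpha$ and $h_{xy}(z)=1$. By Lemma~\ref{lem:Distance}, we have $h_{xy}(v)=-v\cdot\alpha$ for all $v$. The automorphism $s_\alpha$ swaps $x$ and $y$, so every $f$ admissible for $(x,y)$ satisfies
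\[
\Delta f(x)-\Delta f(y)=\sum_{v\sim x}\big(1+f(v)-f(s_\alpha v)\big).
\]
It suffices to check that $f=d_z$ minimizes each summand.
\begin{description}
\item[Case 1:] $h_{xy}(v)=-1$. Then $v=y$, and the summand is $2$ for every $f$.
\item[Case 2:] $h_{xy}(v)=0$. Then $s_\alpha v=v$, and the summand is $1$ for every $f$.
\item[Case 3:] $h_{xy}(v)=1$. Then $s_\alpha v=v+\alpha\sim v$, so the summand is non-negative. It vanishes for $f=d_z$, because $d_z(v+\alpha)-d_z(v)=-z\cdot\alpha=1$.\qedhere
\end{description}
\end{proof}

\section{Tensorization and classification}\label{sec:Classification}

The last step is the equivalence $(ii)\Leftrightarrow(iii)$, which is a computation in coordinates.

\begin{lemma}\label{lem:List}
The minuscule graphs with at least one edge are exactly the graphs in Theorem~\ref{thm:Main}$(ii)$.
\end{lemma}

\begin{proof}
If $\Phi$ is the orthogonal union of $\Phi_1$ and $\Phi_2$, then by definition, $\Gamma(\Phi)$ is the Cartesian product of $\Gamma(\Phi_1)$ and $\Gamma(\Phi_2)$. The components of a product are the products of components. So we only have to go through the list in Theorem~\ref{thm:ADE}, ignoring the isolated vertex $0$.

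\begin{description}
\item[Type $A_{n-1}$:]
The coordinates of a vertex differ by $0$ or $\pm1$. So the vertices are the projections $p_S\in\R^n_0$ of the indicator vectors of the sets $S\subseteq\{1,\ldots,n\}$. The reflections transpose two coordinates. Hence the components are the Johnson graphs $J(n,k)$ with $0<k<n$.

\item[Type $D_n$:]
For a vertex $v$ and $i\neq j$, the pair $|v_i|,|v_j|$ is $0,0$ or $0,1$ or $\frac12,\frac12$, up to order. So the vertices are the $\pm e_i$, which form the cocktail party graph on $2n$ vertices, and the $\eps/2$, which form two copies of the halved $n$-cube.

\item[Type $E_8$:]
As $D_8\subset E_8$, a vertex has the form $\pm e_i$ or $\eps/2$. But $\pm e_i$ has inner product $\frac12$ with some root, and $\eps/2$ has inner product $2$ or $\frac32$ with some root. So no graph arises.

\item[Type $E_7$:]
As $A_7\subset E_7$, a vertex has the form $p_S$. The inner products of $p_S$ with the remaining roots are the numbers $\frac12\sum_{i\in S}\eps_i$. They run from $-\frac m2$ to $\frac m2$ in steps of $1$, where $m=\min(|S|,8-|S|)$. So the condition is $m=2$, and the vertices are the $56$ vectors $\pm p_S$ with $|S|=2$. Two of them are adjacent if they have the same sign and the sets share exactly one element, or if they have opposite signs and the sets are disjoint. This is the Gosset graph.

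\item[Type $E_6$:]
In the same way, the vertices are the $(p_S,p_T)\in\R^6_0\oplus\R^2_0$ with
\[
\min(|S|,6-|S|)+\min(|T|,2-|T|)=2 .
\]
With $t:=(\frac12,-\frac12)$, these are the $27$ vectors
\[
a_i=(p_{\{i\}},t),\qquad b_i=(p_{\{i\}},-t),\qquad c_{ij}=c_{ji}=(-p_{\{i,j\}},0)
\]
and their negatives. No edge joins these two families, since the first coordinate lies in $-\frac16+\frac12\Z$ for one and in $\frac16+\frac12\Z$ for the other. Among the $27$ vectors, the non-adjacent pairs are $a_ib_j$, $a_ic_{ij}$, $b_ic_{ij}$ and $c_{ij}c_{kl}$, with $i,j,k,l$ distinct. These are the intersecting pairs among the $27$ lines on a cubic surface in Schl\"afli's notation. So we get two copies of the Schl\"afli graph.\qedhere
\end{description}
\end{proof}

Theorem~\ref{thm:Main} follows by combining Theorem~\ref{thm:Bound} with Lemmas~\ref{lem:Main}, \ref{lem:Sharp} and~\ref{lem:List}.

\end{document}
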